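\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Harish-Chandra's Theorem and the Tame Local Langlands Correspondence for $GL(n,F)$, $n$ arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove an analogue of Harish-Chandra's characterization of discrete series for the essentially tame supercuspidal representations of $GL(n,F)$, with no condition on $n$ or on the non-Archimedean local field $F$. To an admissible pair $(E/F,\chi)$ we attach a Weyl-type formula, with a truncated denominator, on the elements of $E^*$ whose valuation is prime to the ramification index. Exactly one irreducible representation has this character, and in characteristic zero its Langlands parameter is the representation induced by $\chi$. Earlier uniqueness theorems needed a large supply of very regular elements; here there may be none. Examples show that the theorem extends neither to wild representations nor to all reductive groups.
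\end{abstract}

\section{Introduction}

In this paper, we show that an essentially tame supercuspidal representation of $GL(n,F)$ can be recognized from an explicit formula for its character on part of one elliptic torus. This describes the tame local Langlands correspondence without a rectifying character, for every $n$ and every residual characteristic $p$.

We first recall the setting. Harish-Chandra singled out a discrete series representation of a real group by its character on a compact torus, where the character is a Weyl sum divided by a Weyl denominator. For $GL(n,F)$, an admissible pair $(E/F,\chi)$ of degree $n$ gives both an irreducible representation $\Ind_{W_E}^{W_F}\chi$ and a supercuspidal representation \cite{Howe,Moy,BH1}. These match under the Langlands correspondence only after $\chi$ is twisted \cite{BH1,BH2,BH3}. Adrian \cite{Adrian} removed the twist by imitating the real case. He wrote a Harish-Chandra type formula on a double cover of $E^*$, and proved that it belongs to a unique supercuspidal representation, the one with the expected parameter. He assumed that $n$ is prime, that $F$ has characteristic zero, and that $p>2n$ (or $p\ne2$ if $n=2$). He anticipated an extension to all $n$ prime to $p$.

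Such a theorem has two halves, a formula and a uniqueness statement. The formula is now well understood at \emph{very regular} elements, those on which no root is congruent to $1$ \cite{AS,Kal,KalDC,FKS,FK}. Less is known about uniqueness. Henniart \cite{He1,He2} treated unramified tori and ramified tori of prime degree. The strongest result known to us is that of Chan and Oi \cite{CO}. It covers general reductive groups, when $p$ does not divide the order of the Weyl group and the very regular elements fill a large proportion of the torus. As they point out, this leaves the case of an arbitrary tame torus of $GL(n,F)$ open. Indeed such a torus may have no very regular elements, so we must work with a different set.

Let $T(F)=E^*$, let $e$ and $f$ be the ramification index and residual degree of $E/F$, let $v$ be the normalized valuation of $E$, and let $W=\mathrm{Aut}(E/F)$. Put
$$E^\sharp=\{z\in E^*: v(z)\text{ is prime to }e\},\qquad T(F)^\sharp=E^\sharp\cap T(F)^{reg}.$$
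If $E/F$ is unramified, then $T(F)^\sharp$ is the whole regular set. The rest of the notation in the next definition is explained in Section \ref{notation}. Briefly, $R$ is the set of Galois orbits of roots, $R_{un}$ consists of the unramified symmetric ones, and $d_\alpha(z)$ and $r_\alpha$ are the depths of $z$ and $\chi$ along $\alpha$.

\begin{definition}\label{denominator}
For $z\in E^\sharp$ put $m_\alpha=\min(d_\alpha(z),r_\alpha)$ and
$$\Delta_\chi(z)=\aleph_{E/E^+}\big((z-\bar z)a\big)\prod_{\alpha\in R_{un}}(-1)^{v(z)+m_\alpha+r_\alpha}\prod_{\alpha\in R}q_\alpha^{-m_\alpha/2},$$
the first factor being omitted if $e$ is odd. With $\lambda_{E/F}(\psi)$ the Langlands constant, put
$$\mathcal F(\chi)(z)=\lambda_{E/F}(\psi)\sum_{s\in W}\frac{\chi(sz)}{\Delta_\chi(sz)}.$$
\end{definition}

If $d_\alpha(z)\le r_\alpha$ for all $\alpha$, then $|\Delta_\chi(z)|$ is the square root of the absolute value of the Weyl discriminant. In general $\Delta_\chi$ is a Weyl denominator truncated root by root. Let $\delta_{E/F}=\det\Ind_{W_E}^{W_F}1$. Lemma \ref{delta} gives $\Delta_\chi(xz)=\delta_{E/F}(x)\Delta_\chi(z)$ for $x\in F^*$. So the denominator is a genuine function on the double cover
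$$(E^*\times\{\pm1\})/\{(x,\delta_{E/F}(x)):x\in F^*\}$$
of $E^*/F^*$, which for prime $n$ is the cover used in \cite{Adrian}. The pullback of this cover to $E^*$ is canonically split, and we identify its genuine characters with characters of $E^*$.

Here are our main results.

\begin{theorem}\label{main1}
Let $F$ be any non-Archimedean local field, and let $(E/F,\chi)$ be an admissible pair of any degree $n$. There is a unique irreducible smooth representation $\pi(\chi)$ of $GL(n,F)$ whose character satisfies
$$\Theta_{\pi(\chi)}(z)=\mathcal F(\chi)(z)\qquad\forall z\in T(F)^\sharp.$$
It is supercuspidal. Every essentially tame supercuspidal representation is of this form; in particular, every supercuspidal representation is of this form if $p\nmid n$.
\end{theorem}

\begin{theorem}\label{main2}
If $F$ has characteristic zero, then the assignment $\Ind_{W_E}^{W_F}\chi\mapsto\pi(\chi)$ is the local Langlands correspondence.
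\end{theorem}

\begin{theorem}\label{main3}
Suppose that $E/F$ is totally ramified, or that the residue field of $F$ has $q\ge2n$ elements. Then $\pi(\chi)$ is the only irreducible smooth representation whose character equals $\mathcal F(\chi)$ on the very regular elements of $T(F)$.
\end{theorem}

Uniqueness holds among all irreducible representations, wild ones included, and nothing is prescribed on other tori. In Section \ref{sharp} we show that Theorem \ref{main3} fails for $q=n/2-1$, and that Theorem \ref{main1} extends neither to wild supercuspidal representations nor to all reductive groups. We make no claim about character values outside $E^\sharp$; in the ramified case \cite{Adrian} gives some of these, but they are not needed.

Let us say what is new and what is borrowed. We work on a division algebra, using Howe's construction. The computation of the character is a stationary phase argument in the manner of Corwin--Howe \cite{CH} and Adler--Spice \cite{AS}, arranged to give a closed formula for all $p$. At very regular elements it gives Kaletha's formula. Theorem \ref{main2} is deduced from the explicit correspondences of Bushnell--Henniart, Oi--Tokimoto and Tokimoto, and we assume characteristic zero there only in order to quote them. The count behind Theorem \ref{main3} is of the kind used in \cite{He1,CO}.

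The main new point is the uniqueness in Theorem \ref{main1}. A representation that does not come from $E$ has its character on $E^\sharp$ divisible by an integer $N>f$ prime to $p$. On the other hand, our formula can be inverted over the algebraic integers with $p$ inverted, and doing so isolates a nonzero sum of at most $f$ roots of unity. Such a sum is not divisible by $N$. Congruences were used to recognize characters of finite general linear groups by Silberger and Zink \cite{SZ}, and coprime group actions are a basic tool in \cite{BH3,BHJL}.

The paper is arranged as follows. Section 2 fixes notation. Section 3 constructs representations of division algebras, and Section 4 states the results that we quote. Section 5 computes characters, and Section 6 proves uniqueness. Section 7 deduces the main theorems. Section 8 contains the counterexamples, and Section 9 evaluates two constants.

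\section{Notation and Definitions}\label{notation}

Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. For a tame extension $K/F$ put $\psi_K=\psi\circ\Tr_{K/F}$; it has the same property. We write $k_K$ for the residue field and $U_K^i=1+\mathfrak p_K^i$. The \emph{level} of a character of $K^*$ is the least $r\ge0$ for which it is trivial on $U_K^{r+1}$. The character attached to a quadratic extension $K/L$ is $\aleph_{K/L}$. The ring of all algebraic integers is $\Zb$.

Throughout, $E\subset\overline F$ is a tame extension of degree $n=ef$, and $q_E=q^f$. We extend $v$ to $\overline F$. Let $\mu_E$ be the group of roots of unity in $E$ of order prime to $p$. Fix prime elements $\varpi_F$ of $F$ and $\varpi$ of $E$ with $\varpi^e\in\varpi_F\mu_E$, and put $C=\mu_E\varpi^\Z$. This group consists of the elements having a prime-to-$p$ power in $\varpi_F^\Z$, and it generates the field $E$. We have $E^*=C\times U_E^1$, and we write $z=cu$ accordingly. The group
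$$A=C/(C\cap F)=E^*/F^*U_E^1$$
has order $e(q^f-1)/(q-1)$, which is prime to $p$. The element $cu$ is very regular if and only if $E=F[c]$. If $cu\in E^\sharp$, then $E/F[c]$ is unramified, and $C$ is generated by $c$, $\mu_E$ and $\varpi_F$.

\subsection{Roots}

The roots of $T$ are the pairs of distinct $F$-embeddings $E\to\overline F$. Let $R$ be the set of their Galois orbits, which we also call roots. Represent $\alpha\in R$ by a pair $(1,\tau)$, and put
$$\alpha(z)=z/\tau z,\qquad d_\alpha(z)=v(\alpha(z)-1),\qquad F_\alpha=E\cdot\tau E.$$
The field $F_\alpha$ is unramified over $E$; let $q_\alpha$ be the size of its residue field $k_\alpha$. For $c\in C$, $\alpha(c)$ is a root of unity of order prime to $p$. For $F\subset K\subset E$, let $R_K$ be the set of $\alpha$ with $\tau|_K=1$.

Let $-\alpha$ be the orbit of $(\tau,1)$. If $\alpha=-\alpha$, we call $\alpha$ \emph{symmetric}. Then an involution of $F_\alpha$ exchanges the two embeddings. Its fixed field is $F_{\pm\alpha}$, and $\alpha$ is called ramified or unramified as $F_\alpha/F_{\pm\alpha}$ is. A ramified involution fixes the roots of unity of order prime to $p$, and so sends $\varpi$ to $-\varpi$. Thus there is a ramified symmetric root exactly when $e$ is even, and it is then unique. We write its involution of $E$ as $z\mapsto\bar z$, with fixed field $E^+$.

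The set $R_{un}$ of unramified symmetric roots splits into those of \emph{type I}, for which $\tau|_{\mu_E}$ is trivial, and those of \emph{type II}, for which it has order $2$. Let $n_I$ be the number of type I.

\subsection{Admissible pairs}\label{pairs}

Let $\xi$ be a character of $E^*$ and put $\theta=\xi|_{U_E^1}$. Define $r_\alpha=r_\alpha(\theta)$ to be the level of the character
$$x\mapsto\xi(N_{F_\alpha/E}\,x)\,\xi(\tau^{-1}N_{F_\alpha/\tau E}\,x)^{-1}$$
of $F_\alpha^*$. We recall Howe's factorization of $\xi$.

For each field $F\subset K\subset E$ and each $\beta\in C$ with $v(\beta)=-r<0$, put $M=K[\beta]$. Fix a character $\phi$ of $M^*$, trivial on $C\cap M$, with $\phi(1+x)=\psi_M(\beta x)$ for $v(x)\ge r$. If $\xi$ has level $r>0$, there is a unique such $\beta$ with $\xi(1+x)=\psi_E(\beta x)$ for $v(x)\ge r$. Then
\begin{equation}\label{howe}
\xi=\xi'\cdot(\phi\circ N_{E/M}),\qquad \xi'\text{ of level less than }r.
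\end{equation}
We have $r_\alpha=r$ for $\alpha\in R_K\setminus R_M$, while $\xi$ and $\xi'$ have the same $r_\alpha$ for $\alpha\in R_M$. Start with $(F,\xi)$, and replace $(K,\xi)$ by $(M,\xi')$ until the level is zero. Call the last field $E_0$. Then $\theta$ factors through $N_{E/E_0}$, and $r_\alpha=0$ if and only if $\alpha\in R_{E_0}$. So the stabilizer of $\theta$ in $W$ is $W_0=\mathrm{Aut}(E/E_0)$.

The pair $(E/F,\xi)$ is \emph{admissible} if $\xi$ does not factor through the norm to any proper intermediate field, and $\theta$ factors through $N_{E/K}$ only when $E/K$ is unramified. By the above and Hilbert's Theorem 90, this is equivalent to:
\begin{equation}\label{adm}
E/E_0\text{ is unramified, and the characters }\xi\circ s,\ s\in W_0,\text{ are distinct on }\mu_E.
\end{equation}
In particular, admissibility is preserved by level zero twists whose square is unramified.

For an admissible pair $|W_0|\le f$, and $r_\alpha>0$ whenever $\tau|_{\mu_E}=1$. If $e$ is even and $\alpha$ is the ramified symmetric root, define $a\in C$ by
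$$\xi(1+x)\,\xi(1+\bar x)^{-1}=\psi_E(ax)\qquad(v(x)\ge r_\alpha).$$
Then $\bar a=-a$, so $v(a)$ is odd. In Definition \ref{denominator}, $r_\alpha$ and $a$ are those of $\chi$.

\section{Background from division algebras}

The construction in this section is in substance that of Howe \cite{Howe,CH}. We give proofs because we need a particular normalization, valid also for $p=2$.

\subsection{Root spaces}

Let $D\supset E$ be a central division algebra of degree $n$ over $F$. Extend $v$ to $D$, so that $v(D^*)=\frac1f\Z$. For $X\subset D$, let $X_t$ and $X_{t+}$ be the subsets where $v\ge t$ and $v>t$. As an $E$-bimodule,
$$D=E\oplus\bigoplus_{\alpha\in R}D^\alpha,$$
where $D^\alpha$ is a line over $F_\alpha$ on which $\Ad(z)$ acts by $\alpha(z)$.

These summands are the isotypic components of the left $E$-space $D$ under $A$. Since $|A|$ is prime to $p$, the projections onto them are $\mathfrak o_E$-linear combinations of the $\Ad(c)$. Hence the valuation of an element is the minimum of the valuations of its components. Also $\mathfrak o_{F_\alpha}=\mathfrak o_E[\alpha(C)]$, so the valuations occurring in $D^\alpha$ form one coset $o_\alpha+\Z$, and each nonzero $D^\alpha_t/D^\alpha_{t+}$ is a line over $k_\alpha$. Conjugation by a prime element of $D$ generates $\Gal(k_D/k_F)$. Therefore
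\begin{equation}\label{oalpha}
\text{the order of $o_\alpha$ in $\mathbb Q/\Z$ equals the order of $\tau|_{\mu_E}$.}
\end{equation}

Let $\psi_D$ be $\psi$ composed with the reduced trace. The pairing $\psi_D(xy)$ matches $E$ with $E$ and $D^\alpha$ with $D^{-\alpha}$, and the annihilator of $D_t$ is $D_{(-t)+}$. In particular $o_{-\alpha}=-o_\alpha$ modulo $\Z$. Write $\psi_b(1+x)=\psi_D(bx)$.

The centralizer of an intermediate field $K$ is $D^K=E\oplus\bigoplus_{\alpha\in R_K}D^\alpha$. Put $Q^K=1+D^K_{0+}$.

\subsection{One step of the construction}\label{step}

Let $K,\beta,r,M$ be as in Section \ref{pairs}. Put $B=D^K$, $B'=D^M$, $Q=Q^K$, $Q'=Q^M$, $Q_t=1+B_t$ and $Q'_t=1+B'_t$. We have $B=B'\oplus B^\perp$, where $B^\perp$ is the sum of the $D^\alpha$ with $\alpha\in R_K\setminus R_M$; this is a $B'$-bimodule. Write $x=Px+x^\perp$ accordingly. The map $[\beta,\cdot]$ is a bijection $B^\perp_t\to B^\perp_{t-r}$. Define groups
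$$\HH=1+B'_r+B^\perp_{r/2},\qquad \HH_+=1+B'_r+B^\perp_{r/2+},\qquad J=Q'\HH,\qquad H=Q'\HH_+.$$

The function $\psi_\beta$ is a character of $\HH_+$. The commutator pairing on $V=\HH/\HH_+$ is $\psi_D([\beta,x]y)$, which is nondegenerate. So $\HH$ has a unique irreducible representation $\kappa$ containing $\psi_\beta$, of dimension $|V|^{1/2}$. Modulo $\ker\psi_\beta$, the groups $Q'$ and $\HH$ commute, and they intersect in $Q'_r$. Let $\Irr_\beta(Q)$ be the set of irreducible representations of $Q$ on which $Q_r$ acts by $\psi_\beta$, and define $\Irr_\beta(Q')$ likewise.

\begin{lemma}\label{bijection}
The map $\eta'\mapsto\Ind_J^Q(\eta'\otimes\kappa)$ is a bijection $\Irr_\beta(Q')\to\Irr_\beta(Q)$. It commutes with conjugation by $B'^*$.
\end{lemma}

\begin{proof}
The $\eta'\otimes\kappa$ are the irreducible representations of $J$ on which $\HH_+$ acts by $\psi_\beta$. The characters of $Q_{r/2+}$ extending $\psi_\beta|_{Q_r}$ are the $\psi_b$ with $b\in\beta+B_{(-r)+}$, taken modulo $B_{-r/2}$. Such a character agrees with $\psi_\beta$ on $\HH_+$ exactly when $b$ can be chosen in $B'$.

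By successive approximation, every $b\in\beta+B_{(-r)+}$ is $Q$-conjugate to an element of $B'$. Suppose that $b\in B'$, and write $g\in Q$ as $(1+z)g'$ with $z\in B^\perp$ and $g'\in Q'$. Then $(gbg^{-1})^\perp$ has valuation $v(z)-r$. So $gbg^{-1}\in B'+B_{-r/2}$ if and only if $g\in J$. Thus each $Q$-orbit of these characters contains exactly one $J$-orbit of characters that agree with $\psi_\beta$ on $\HH_+$, and their stabilizers lie in $J$. Clifford theory gives the bijection. All the data are preserved by $B'^*$.
\end{proof}

We have $V=\bigoplus V^\alpha$ with $V^\alpha=D^\alpha_{r/2}/D^\alpha_{r/2+}$. If the ramified symmetric root lies in $R_K\setminus R_M$, then $\bar\beta=-\beta$, so $r$ is odd and $V^\alpha=0$ by \eqref{oalpha}.

\begin{lemma}\label{extension}
There is an extension $\tilde\kappa$ of $\kappa$ to $A\ltimes\HH$ whose trace at $c\in A$ is $\omega(c)=\prod_{\{\pm\alpha\}}\omega_\alpha(c)$, where
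$$\omega_\alpha(c)=\begin{cases}|V^\alpha+V^{-\alpha}|^{1/2}&\text{if }\alpha(c)=1,\\-1&\text{if }\alpha(c)\ne1,\ \alpha=-\alpha\text{ and }V^\alpha\ne0,\\1&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
The group $\HH/\ker\psi_\beta$ is a central product of Heisenberg groups indexed by the sets $\{\pm\alpha\}$, and we treat each factor in turn. If $\alpha\ne-\alpha$, the elements $1+x$ with $x\in D^{\pm\alpha}_{r/2}$ give $A$-stable lifts of the Lagrangians $V^{\pm\alpha}$. Inducing from one of them, we obtain the permutation action of $A$ on the other.

If $\alpha=-\alpha$ and $V^\alpha\ne0$, then $A$ acts through the cyclic group $\alpha(C)$. Its elements have norm one to $F_{\pm\alpha}$, so its order $m$ divides $q_\alpha^{1/2}+1$. Choose any extension, with trace $t$. Then $t(1)=q_\alpha^{1/2}$. For $c\ne1$ we have $|t(c)|=1$, because $c$ has no nonzero fixed vector in $V^\alpha$. So the virtual character $m^{-1}(q_\alpha^{1/2}+1)\mathrm{reg}-t$ has degree one and norm one, and is a linear character. After twisting the extension, it is trivial.
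\end{proof}

\subsection{The representations attached to a character}

We define a representation $\Lambda^K_\xi$ of $E^*Q^K=CQ^K$ by induction on the level of $\xi$. In level zero it is the inflation of $\xi$. Otherwise, with the notation of \eqref{howe}, put
$$\Lambda'=\Lambda^M_{\xi'}\otimes(\phi\circ\Nrd_{B'/M}),\qquad\Lambda^K_\xi=\Ind_{CJ}^{CQ}(\Lambda'\otimes\tilde\kappa).$$
This makes sense because $Q'_r$ acts on $\Lambda'$ by $\psi_\beta$. By Lemma \ref{bijection}, the restriction $\eta^K_\theta$ of $\Lambda^K_\xi$ to $Q^K$ is irreducible; it depends only on $\theta$ and determines $\theta$. Twisting $\xi$ by a level zero character twists $\Lambda^K_\xi$ by the same character. So the $\Lambda^K_\xi$ with $\xi|_{U_E^1}=\theta$ are exactly the extensions of $\eta^K_\theta$. The centre $F^*$ acts by $\xi$.

We omit the superscript when $K=F$, and we put
$$\rho_\xi=\Ind_{E^*Q^F}^{D^*}\Lambda_\xi.$$

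\begin{proposition}\label{fixed}
(i) Let $C_1\subset C$ be a subgroup that generates $E$ over $K$. Every irreducible representation of $Q^K$ fixed by $C_1$ is some $\eta_\theta^K$, and so is fixed by $C$.

(ii) The stabilizer of $\eta_\theta$ in $D^*$ is $(D^{E_0})^*Q^F$.
\end{proposition}

\begin{proof}
(i) Let $\eta$ be such a representation, which we may assume nontrivial. Let $r$ be least such that $Q_{r+}$ acts trivially; we use induction on $r$. The group $Q_r$ acts by a character $\psi_b$, with $b\in B_{-r}/B_{(-r)+}$ nonzero and fixed by $C_1$. No $\alpha\in R_K$ is trivial on $C_1$, so $b$ is represented by some $\beta\in C$. The corresponding $\eta'\in\Irr_\beta(Q')$ is fixed by $C_1$. Apply the induction hypothesis to $\eta'\otimes(\phi\circ\Nrd)^{-1}$.

(ii) If $g\in B^*$ fixes $\eta^K_\theta$, it fixes $\beta$ modulo $B_{(-r)+}$. Since $[\beta,g]=[\beta,g^\perp]$, we get $v(g^\perp)>v(g)$, that is, $g\in B'^*Q$. Now use Lemma \ref{bijection} and induction.
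\end{proof}

\section{Existing description of the local Langlands correspondence}\label{existing}

The Jacquet--Langlands correspondence \cite{DKV,Ba} is a bijection between the essentially square-integrable representations $\pi$ of $GL(n,F)$ and the irreducible representations $\rho$ of $D^*$. It satisfies $\Theta_\pi=(-1)^{n-1}\tr\rho$ on $T(F)^{reg}$. We call $\pi$ the \emph{transfer} of $\rho$. A supercuspidal $\pi$ is \emph{essentially tame} if $p\nmid n/t$, where $t$ is the number of unramified characters that fix $\pi$ under twisting.

Let $(E/F,\xi)$ be admissible, and write $\xi=\xi_t\xi_w$ with $\xi_t$ of level zero and $\xi_w$ trivial on $C$. Bushnell and Henniart define a representation $\Pi_\xi$ of $D^*$. It is induced from $\xi_t\otimes\tilde\eta$, where $\tilde\eta$ is an extension of $\eta_\theta$ to $E^*Q^F$. This extension is itself induced from an extension of a Heisenberg representation, normalized to be trivial on $\varpi_F$ and to have determinant of $p$-power order.

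\begin{theorem}[\cite{BH1,BH2,BH3,BHJL}]\label{BH}
As $(E/F,\xi)$ runs over the admissible pairs of degree $n$, the transfers of the $\Pi_\xi$ are exactly the essentially tame supercuspidal representations of $GL(n,F)$. In characteristic zero, the representation with parameter $\Ind_{W_E}^{W_F}\chi$ is the transfer of $\Pi_{\chi\nu_1}$, for a level zero character $\nu_1$ whose values are fourth roots of unity.
\end{theorem}

For odd $p$ we use Kaletha's form of the twist \cite[Sections 4 and 5]{Kal}. Let $\rho^{Yu}_\xi$ be the representation of $D^*$ given by Yu's construction. It is defined as $\rho_\xi$ is, except that at each step $A$ acts through the Weil representation of $Sp(V)$ rather than through $\tilde\kappa$. Three characters of $E^*$, all of level zero, are involved.

\begin{itemize}
\item $\epsilon^{ram}(c)$ is a product over the sets $\{\pm\alpha\}$ with $V^\alpha\ne0$, at all steps. The factor is the quadratic character of $k_\alpha^*$ at $\alpha(c)$ if $\alpha\ne-\alpha$, and the quadratic character of the norm one subgroup at $\alpha(c)$ if $\alpha=-\alpha$.
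\item $\epsilon_{f,ram}$ is trivial if $e$ is odd. If $e$ is even, $\epsilon_{f,ram}(z)$ is the $v(z)$-th power of the toral invariant of the ramified symmetric root. This invariant is $-1$, since $D^{E^+}$ is a quaternion division algebra.
\item $\mu=\prod_{\alpha\in R}\chi_\alpha|_{E^*}$ is the product of Kaletha's $\chi$-data. Here $\chi_\alpha=1$ if $\alpha\ne-\alpha$, and $\chi_\alpha=(-1)^v$ if $\alpha\in R_{un}$. For the ramified symmetric root, $\chi_\alpha$ is the level zero extension of $\aleph_{E/E^+}$ with $\chi_\alpha(2a)=\lambda_{E/E^+}(\psi_{E^+})$.
\end{itemize}

Oi and Tokimoto \cite{OT} proved that Kaletha's correspondence for $GL(n,F)$ is the local Langlands correspondence. Tokimoto \cite{To} proved that it is compatible with transfer from inner forms. Both papers build on Tam's work \cite{Tam} and on the explicit form of Theorem \ref{BH}. For $D^*$ their results read as follows.

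\begin{theorem}[\cite{OT,To}]\label{OT}
Let $F$ have characteristic zero, let $p$ be odd, and let $(E/F,\xi)$ be admissible. The transfer of $\rho^{Yu}_{\xi\epsilon^{ram}\epsilon_{f,ram}}$ has parameter $\Ind_{W_E}^{W_F}(\xi\mu)$.
\end{theorem}

\section{Character formulas for $D^*$}

\subsection{On a certain orbital integral}

Keep the notation of Section \ref{step}, and fix $\gamma\in E^*$. For $x\in\gamma Q$ put $t(x)=v(x^\perp)-v(\gamma)$. Put
$$w=\beta\gamma^{-1},\qquad \mathbf e(z)=\psi_D(-wz[\gamma,z]),\qquad Z^\alpha=D^\alpha+D^{-\alpha}.$$
Haar measures give volume one to $Q$ and to $Z^\alpha_{0+}$.

\begin{lemma}\label{orbital}
Let $\Phi$ be a function on $\gamma Q$ such that

(a) $\Phi$ is invariant under conjugation by $Q'$;

(b) $\Phi(x)=0$ unless $t(x)>r/2$;

(c) $\Phi(x+y)=\Phi(x)\psi_D(wy)$ for $y\in\gamma(B'_r+B^\perp_{r/2+})$.

\noindent Then $\int_Q\Phi(g^{-1}\gamma g)\,dg=\Phi(\gamma)\prod I_\alpha$. The product is over the sets $\{\pm\alpha\}\subset R_K\setminus R_M$, and with $d_\alpha=d_\alpha(\gamma)$,
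$$I_\alpha=\begin{cases}\mathrm{vol}(Z^\alpha_{r/2+})&\text{if }d_\alpha=0,\\ \int_{Z^\alpha_{(r-d_\alpha)/2}}\mathbf e(z)\,dz&\text{if }0<d_\alpha<r,\\ 1&\text{if }d_\alpha\ge r.\end{cases}$$
\end{lemma}

\begin{proof}
We use induction on $[E:K]$, the case $K=E$ being trivial. Let $d$ be the minimum of the $d_\alpha$ for $\alpha\in R_K$. All $Q$-conjugates of $\gamma$ lie in $\gamma Q_{d+}$, so the lemma holds if $d\ge r$. Suppose that $d<r$.

The $\sigma\in\Gal(\overline F/K)$ with $v(\sigma\gamma/\gamma-1)>d$ form a subgroup. Its fixed field $L$ satisfies $K\subsetneq L\subset E$ and $R_L=\{\alpha\in R_K:d_\alpha>d\}$. For $x\in\gamma Q_{d+}$ and $z\in B_{0+}$, we have
\begin{equation}\label{expand}
x_z:=(1+z)^{-1}x(1+z)=x+[x,z]-z[x,z]+\cdots.
\end{equation}
Here $[x,z]\in\gamma B_{v(z)+d}$, and $[x,z]\equiv[\gamma,z]$ modulo $\gamma B_{(v(z)+d)+}$.

\emph{Step 1.} Let $\Phi_d$ equal $\Phi$ where $t\ge(r+d)/2$, and zero elsewhere. We claim that $\Phi$ and $\Phi_d$ have the same integral over the conjugates of $\gamma$.

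Let $x$ be a conjugate with $r/2<t(x)<(r+d)/2$; this forces $d>0$. Put $j=r-t(x)$ and take $z\in B^\perp_j$. Since $2j+d>r$, we have $x_z\equiv x+[x,z]$ modulo $\gamma B_{r+}$. Since $j+d>t(x)$, we have $t(x_z)=t(x)$. Moreover $P[x,z]=P[x^\perp,z]\in\gamma B'_r$. So (c) gives
$$\Phi(x_z)=\Phi(x)\,\psi_D(w[x^\perp,z])=\Phi(x)\,\psi_D([w,x^\perp]z).$$
As $d>0$, we have $\alpha(w)\not\equiv1$ for every $\alpha\in R_K\setminus R_M$. Thus $[w,x^\perp]\in B^\perp$ has valuation exactly $-j$, and the last factor is a nontrivial character of $z\in B^\perp_j$. By (a), the integral of $\Phi$ over the conjugates of $x$ by $Q_j=(1+B^\perp_j)Q'_j$ vanishes. This proves the claim.

We used only that $d$ is a lower bound for the $d_\alpha$. So the claim also holds for the integral over $Q^L$.

\emph{Step 2.} Let $Z$ be the sum of the $D^\alpha$ with $\alpha\in R_K\setminus(R_L\cup R_M)$. Let $Z^\circ=Z_{(r-d)/2}$ if $d>0$, and $Z^\circ=Z_{r/2+}$ if $d=0$. Let $x$ be a $Q^L$-conjugate of $\gamma$, and let $z\in Z_{0+}$. We claim that
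\begin{equation}\label{separate}
\Phi_d(x_z)=\Phi_d(x)\,\mathbf e(z)\ \text{ if }z\in Z^\circ,\qquad\Phi_d(x_z)=0\ \text{ otherwise}.
\end{equation}
By \eqref{expand}, the $Z$-component of $x_z$ has valuation exactly $v(\gamma)+v(z)+d$. This gives the second case.

If $z\in Z^\circ$, then $x_z-x$ lies in $\gamma B_{(r+d)/2}\cap\gamma B_{r/2+}$. So $x_z$ satisfies the conditions $t\ge(r+d)/2$ and $t>r/2$ if and only if $x$ does. Assume that both do. Then
$$x_z\equiv x+[x,z]-z[\gamma,z]\pmod{\gamma B_{r+}},$$
and both $P[x,z]=P[x^\perp,z]$ and $z[\gamma,z]$ lie in $\gamma B_r$. Also $\psi_D(w[x,z])=1$, because $w,x\in D^L$ and $Z$ is orthogonal to $D^L$. Now (c) gives \eqref{separate}.

\emph{Step 3.} We have $B_t=D^L_t+Z_t+B'_t$ for all $t$. By successive approximation, the map $(g_1,z,g_2)\mapsto g_1(1+z)g_2$ from $Q^L\times Z_{0+}\times Q'$ to $Q$ carries the product of the Haar measures to Haar measure. Thus (a) and Steps 1 and 2 give
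$$\int_Q\Phi(g^{-1}\gamma g)\,dg=\int_{Z^\circ}\mathbf e(z)\,dz\cdot\int_{Q^L}\Phi(g^{-1}\gamma g)\,dg.$$
The spaces $Z^\alpha$ are mutually orthogonal, so the first factor is the product of the $I_\alpha$ over the roots occurring in $Z$. (If $d=0$, then $\mathbf e=1$ on $Z^\circ$.) The restriction of $\Phi$ to $\gamma Q^L$ satisfies (a)--(c) for the pair $(L,\beta)$, and induction applies to the second factor.
\end{proof}

\subsection{The characters of $\Lambda_\xi$ and $\rho_\xi$}

\begin{proposition}\label{lambda}
Let $\xi$ be any character of $E^*$, let $z\in E^\sharp$, and put $m_\alpha=\min(d_\alpha(z),r_\alpha)$. Then
$$\tr\Lambda_\xi(z)=\xi(z)\prod_{\alpha\in R}q_\alpha^{m_\alpha/2}\prod_{\substack{\alpha\text{ of type I}\\ r_\alpha>0}}(-1)^{r_\alpha+1}\prod_{\alpha\text{ of type II}}(-1)^{r_\alpha-m_\alpha}.$$
Moreover, for every $c\in C$, the number $\tr\Lambda_\xi(c)/\xi(c)$ is rational and nonzero.
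\end{proposition}

\begin{proof}
Consider one step of the construction, and let $\gamma=cu\in E^*$. The map $x\mapsto\Lambda'(Px)$ is a representation of $CH$. By Frobenius reciprocity, the representation of $A\ltimes\HH$ induced from $\psi_\beta$ on $A\ltimes\HH_+$ is $\tilde\kappa\otimes(\tilde\kappa|_A)^\vee$. Since $\omega$ is real, it follows that $\Ind_{CH}^{CQ}(\Lambda'\circ P)$ has trace $\omega(c)\tr\Lambda^K_\xi(\gamma)$ at $\gamma$.

Extend $\tr\Lambda'\circ P$ by zero; on $\gamma Q$ it satisfies (a)--(c). The formula for an induced character and Lemma \ref{orbital} give
$$\tr\Lambda^K_\xi(\gamma)=\tr\Lambda'(\gamma)\prod_{\{\pm\alpha\}\subset R_K\setminus R_M}t_\alpha,\qquad t_\alpha=[Z^\alpha_{0+}:Z^\alpha_{r/2+}]\,I_\alpha/\omega_\alpha(c).$$
If $\gamma\in C$, then each $d_\alpha$ is $0$ or $\infty$, so $t_\alpha$ is a nonzero rational number. This proves the last assertion by induction.

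Now let $\gamma\in E^\sharp$. We compute $t_\alpha$, noting that $r=r_\alpha$. If $d_\alpha=0$, then $t_\alpha=\omega_\alpha(c)$. By \eqref{oalpha}, this is $(-1)^{r+1}$ for type I, $(-1)^r$ for type II, and $1$ otherwise.

Suppose that $d_\alpha>0$. Then $\tau$ fixes $c$, so it belongs to the Galois group of the unramified extension $E/F[c]$. Hence $F_\alpha=E$, $o_\alpha\notin\Z$, and $\alpha$ is asymmetric or of type II. Put $g(t)=[Z^\alpha_t:Z^\alpha_{t+}]$ and $j=(r-m_\alpha)/2$. Then
$$t_\alpha=G\cdot g(r/2)^{1/2}\prod_{j<t<r/2}g(t).$$
If $d_\alpha\ge r$, then $G=1$, and this equals $g(j)^{1/2}$ because $j=0$. If $d_\alpha<r$, then $G$ is the sum of $\mathbf e(z)$ over $Z^\alpha_j/Z^\alpha_{j+}$, which we now evaluate.

The element $y=(w-\tau w)(\gamma-\tau\gamma)$ has valuation $-2j$. Use the relation $zx=\tau(x)z$ for $z\in D^\alpha$ and $x\in E$. If $\alpha\ne-\alpha$, it gives
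$$\mathbf e(z_++z_-)=\psi_E(yz_+z_-)\qquad(z_\pm\in D^{\pm\alpha}).$$
This is a perfect pairing of the graded pieces, so $G=g(j)^{1/2}$. If $\alpha=-\alpha$, it gives $\mathbf e(z)=\psi_{E^\tau}(yz^2)$. The graded piece is nonzero exactly when $r-m_\alpha$ is odd. In that case $G$ is the sum over $k_E$ of a nontrivial additive character of $k_{E^\tau}$ composed with the norm, so $G=-q_E^{1/2}$. Thus $G=(-1)^{r-m_\alpha}g(j)^{1/2}$ for symmetric $\alpha$.

It follows that $|t_\alpha|$ is the product of the $g(t)$ over $[j,r/2]$, with exponent $\frac12$ at the endpoints. The function $g$ is even and has period one. The interval consists of $m_\alpha$ half-periods with endpoints in $\frac12\Z$, and each contributes $[Z^\alpha_0:Z^\alpha_1]^{1/2}$. So $|t_\alpha|$ is $q_\alpha^{m_\alpha}$ for an asymmetric pair, and $q_\alpha^{m_\alpha/2}$ for a symmetric root. Every root with $r_\alpha>0$ occurs at exactly one step, and the formula follows.
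\end{proof}

From now on, $Q=Q^F$.

\begin{proposition}\label{rho}
For $z\in E^\sharp$,
$$\tr\rho_\xi(z)=\sum_{s\in W}\tr\Lambda_\xi(sz)=\sum_{s\in W}\tr\Lambda_{\xi\circ s}(z).$$
If $(E/F,\xi)$ is admissible, then $E^*Q$ is normal in the stabilizer of $\eta_\theta$, with quotient $W_0$, and $\rho_\xi$ is irreducible.
\end{proposition}

\begin{proof}
The image of $\mu_E$ in $D^*/Q$ is normal, being a subgroup of the cyclic normal subgroup $k_D^*$. Together with $z$ and $\varpi_F$ it generates $E^*Q/Q$. So if $g^{-1}zg\in E^*Q$, then $g$ normalizes $CQ$. Complements to the pro-$p$ group $Q$ in $CQ/\varpi_F^\Z$ are conjugate, so after multiplication by an element of $Q$, $g$ normalizes $C$ and hence $E$. By the Skolem--Noether theorem, such $g$ form $|W|$ cosets of $E^*Q$; they are distinct because $W$ acts faithfully on $C$. This proves the first equality. The second follows from Proposition \ref{lambda}, as $W$ permutes the roots.

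In the admissible case, $E$ is an unramified maximal subfield of $D^{E_0}$. So Proposition \ref{fixed}(ii) gives the assertion about the stabilizer. The conjugates of $\Lambda_\xi$ under this stabilizer extend $\eta_\theta$. The traces in Proposition \ref{lambda} do not vanish and $E^\sharp$ generates $E^*$, so these conjugates are the $\Lambda_{\xi\circ s}$ with $s\in W_0$. They are distinct by \eqref{adm}, and Clifford theory shows that $\rho_\xi$ is irreducible.
\end{proof}

\section{On whether two representations can have the same character formula}

\subsection{Inverting the formula}

Let $\Gamma$ be the Galois group of an unramified extension $E/K$. For a character $\theta$ of $U_E^1$, define a function on $U_E^1$ by
$$h_\theta(u)=\theta(u)\prod_{1\ne\tau\in\Gamma}y_\tau^{\min(d_\tau(u),\,r_\tau(\theta))}.$$
Here $y_\tau=-q_E^{1/2}$ if $\tau$ has order $2$, and $y_\tau=q_E^{1/2}$ otherwise. Note that $h_\theta$ takes values in the units of $\Zb[1/p]$.

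\begin{lemma}\label{invert}
Let $\mathfrak m\subset\mathbb C$ be a $\Zb[1/p]$-submodule. If a finite sum $\sum_\theta a_\theta h_\theta$ takes its values in $\mathfrak m$, then every $a_\theta$ lies in $\mathfrak m$. In particular, the $h_\theta$ are linearly independent.
\end{lemma}

\begin{proof}
We use induction on an upper bound $r$ for the levels of the $\theta$, for all $\Gamma$ at once. The case $r=0$ is trivial. Let $r>0$. Each $h_\theta/\theta$ is invariant under $U_E^r$. Averaging against a character $\lambda$ of the $p$-group $U_E^r/U_E^{r+1}$ preserves $\mathfrak m$, so we may assume that every $\theta$ restricts to $\lambda$.

Let $\Gamma'$ be the stabilizer of $\lambda$ in $\Gamma$. For $\tau\notin\Gamma'$ we have $r_\tau(\theta)=r$ for all of these $\theta$. The factors of $h_\theta$ indexed by such $\tau$ are therefore independent of $\theta$, and we divide by them. This replaces $\Gamma$ by $\Gamma'$. By \eqref{howe}, $\lambda$ extends to a $\Gamma'$-invariant character $\theta_1$ of $U_E^1$. For the group $\Gamma'$ we have $h_\theta=\theta_1h_{\theta/\theta_1}$, and $\theta/\theta_1$ has level less than $r$. Divide by $\theta_1$ and apply the induction hypothesis.
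\end{proof}

Fix $c\in C\cap E^\sharp$, and take $\Gamma=\Gal(E/F[c])$. Proposition \ref{lambda} says that
\begin{equation}\label{shape}
\tr\Lambda_\xi(cu)=\epsilon_\theta(c)\,\xi(c)\,h_\theta(u)\qquad(u\in U_E^1),
\end{equation}
with a sign $\epsilon_\theta(c)$ that depends only on $\theta$ and $c$.

Now fix an admissible pair $(E/F,\xi)$. By Proposition \ref{rho}, $u\mapsto\tr\rho_\xi(cu)$ is a combination of the functions $h_{\theta\circ s}$, $s\in W$. The coefficient of $h_\theta$ is $\epsilon_\theta(c)S(c)$, where
$$S(c)=\sum_{s\in W_0}\xi(sc).$$
By \eqref{adm}, $\zeta\mapsto S(\varpi\zeta)$ is a combination of distinct characters of $\mu_E$ with nonzero coefficients. One of these characters is $\xi|_{\mu_E}$.

\subsection{Uniqueness on $E^\sharp$}

\begin{theorem}\label{unique}
Let $\rho'$ be an irreducible representation of $D^*$ and let $k\in\Z$. Suppose that $k\tr\rho'=\tr\rho_\xi$ on $E^\sharp$. Then $\rho'\cong\rho_{\xi\xi_0}$ for an unramified character $\xi_0$ with $k\,\xi_0(\varpi)=1$.
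\end{theorem}

\begin{proof}
Choose $c_0\in\varpi\mu_E$ with $S(c_0)\ne0$. By Lemma \ref{invert}, $\tr\rho_\xi$ is not identically zero on $c_0U_E^1$. Since $E^\sharp$ is stable under $F^*$, the two representations have the same central character. Twisting both by an unramified character, we may assume that $\xi$ has finite order. Then $\rho'$ has finite image.

Decompose $\rho'|_Q$ into isotypic components $\rho'[\eta]$. For $c\in C$ and $u\in U_E^1$,
\begin{equation}\label{isotypic}
\tr\rho'(cu)=\sum_{\eta\text{ fixed by }c}\tr\big(cu\mid\rho'[\eta]\big).
\end{equation}
Let $\mu_1$ be the stabilizer in $\mu_E$ of one constituent $\eta$. The constituents are conjugate under $D^*$, and every subgroup of $\mu_E$ has normal image in $D^*/Q$. So $\mu_1$ is the same for all constituents.

\emph{Step 1: $\mu_1=\mu_E$.} Suppose not. By \eqref{isotypic}, some constituent is fixed by $c_0$. By Proposition \ref{fixed}(i), $c_0$ and $\mu_1$ do not generate $E$ over $F$. Hence $\mu_1$ lies in a subfield of $k_E$ with $q^{f'}$ elements, for a proper divisor $f'$ of $f$. The index $N=[\mu_E:\mu_1]$ is prime to $p$, and
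$$N\ge\frac{q^f-1}{q^{f'}-1}\ge2^{f/2}+1>f.$$
The group $\mu_E$ commutes with $c_0u$. So $\mu_E/\mu_1$ permutes the terms of \eqref{isotypic} freely and preserves their values, which are algebraic integers. Therefore
$$\tr\rho_\xi(c_0u)=k\tr\rho'(c_0u)\in N\Zb\qquad\forall u\in U_E^1.$$
Lemma \ref{invert} gives $S(c_0)\in N\Zb[1/p]\cap\Zb=N\Zb$. But $S(c_0)$ is a nonzero sum of at most $f$ roots of unity. So $S(c_0)/N$ is a nonzero algebraic integer all of whose conjugates have absolute value less than $1$. This is impossible.

\emph{Step 2.} Let $c\in\varpi\mu_E$. By Step 1, a constituent fixed by $c$ is fixed by $C$. By Proposition \ref{fixed}(i) it is some $\eta_{\theta'}$, and its isotypic component is a sum of representations $\Lambda_{\xi'}$. Let $m(\xi')$ be the multiplicity of $\Lambda_{\xi'}$ in $\rho'$. Then \eqref{isotypic} reads
$$\tr\rho'(cu)=\sum_{\xi'}m(\xi')\tr\Lambda_{\xi'}(cu).$$
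Compare the coefficients of $h_\theta$, using \eqref{shape} and Lemma \ref{invert}. We obtain
\begin{equation}\label{tame}
k\sum_{\xi'|_{U_E^1}=\theta}m(\xi')\,\xi'(c)=S(c)\qquad\forall c\in\varpi\mu_E.
\end{equation}
By independence of the characters of $\mu_E$, some $\xi'$ with $m(\xi')\ne0$ agrees with $\xi$ on $\mu_EU_E^1$. Thus $\xi'=\xi\xi_0$ with $\xi_0$ unramified. The representation $\rho_{\xi'}$ is irreducible, so $\rho'\cong\rho_{\xi'}$ by Frobenius reciprocity. The left side of \eqref{tame} is then $k\,\xi_0(\varpi)S(c)$, and so $k\,\xi_0(\varpi)=1$.
\end{proof}

\subsection{Uniqueness on the very regular elements}

\begin{proposition}\label{veryregular}
Suppose that the elements of $\varpi\mu_E$ that are not very regular make up a proportion less than $1/(2|W_0|)$ of $\varpi\mu_E$. Then Theorem \ref{unique} remains true if $k\tr\rho'=\tr\rho_\xi$ is assumed only at very regular elements. This hypothesis holds if $f=1$ or $q\ge2n$.
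\end{proposition}

\begin{proof}
If $c$ is very regular, then Proposition \ref{fixed}(i) applies to the group generated by $c$. So Step 2 above gives the equality \eqref{tame} at every very regular $c\in\varpi\mu_E$, with no need for Step 1.

The space $\rho'[\eta_\theta]$ is zero or is irreducible under the stabilizer of $\eta_\theta$. By Proposition \ref{rho}, at most $|W_0|$ characters $\xi'$ occur in \eqref{tame}. So the difference of the two sides is a combination of at most $2|W_0|$ characters of $\mu_E$. A nonzero combination of $j$ characters of a finite abelian group is nonzero on at least a proportion $1/j$ of the group. Hence \eqref{tame} holds for all $c\in\varpi\mu_E$, and we conclude as before.

For the last assertion, write $\varpi^e=\zeta_0\varpi_F$. The element $\varpi\zeta$ is very regular if $\zeta_0\zeta^e$ generates $k_E$ over $k_F$, and the map $\zeta\mapsto\zeta^e$ is at most $e$ to one. If $f=1$, there are no exceptions. Let $q\ge2n$. If $f=2$, the proportion of exceptions is at most $e/(q+1)<1/4$. If $f\ge3$, at most $2(q^{\lfloor f/2\rfloor}-1)$ elements of $k_E^*$ fail to generate, so the proportion is at most $2e/q^2<1/(2f)$.
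\end{proof}

\section{On the proof that the formula gives the local Langlands correspondence}

Let $(E/F,\chi)$ be admissible. Define a level zero character
$$\nu(z)=(-1)^{|R_{un}|\,v(z)}\,\nu_0(z).$$
If $e$ is odd, take $\nu_0=1$. If $e$ is even, let $\nu_0$ be the level zero character that extends $\aleph_{E/E^+}$ and satisfies $\nu_0(2a)=-\lambda_{E/E^+}(\psi_{E^+})^{-1}$. It exists because $\lambda_{E/E^+}^2=\aleph_{E/E^+}(-1)=\aleph_{E/E^+}(4a^2)$. The character $\nu$ depends only on $\chi|_{U_E^1}$, and $\chi\nu$ is admissible. We define $\pi(\chi)$ to be the transfer of $\rho_{\chi\nu}$.

\begin{lemma}\label{compare}
For an admissible pair $(E/F,\xi)$, we have $\Pi_\xi\cong\rho_{\xi\epsilon}$, where $\epsilon$ has level zero, depends only on $\theta$, and satisfies $\epsilon^2=1$. If $p$ is odd, then $\rho^{Yu}_{\xi\epsilon^{ram}}\cong\rho_\xi$.
\end{lemma}

\begin{proof}
The two extensions $\tilde\eta$ and $\Lambda_{\xi_w}$ of $\eta_\theta$ differ by a character $\epsilon$ of $C$. The normalization of $\tilde\eta$ is preserved by the automorphisms of $\mathbb C$ that fix the $p$-power roots of unity, and $C/\varpi_F^\Z$ has order prime to $p$. So $\tr\tilde\eta$ is rational on $C$. By Proposition \ref{lambda}, $\tr\Lambda_{\xi_w}$ is rational and nowhere zero on $C$. Hence $\epsilon$ takes the values $\pm1$.

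By G\'erardin's formula \cite{Ge}, the trace of $c$ in the Weil representation of $V^\alpha+V^{-\alpha}$ is $\omega_\alpha(c)$ times the factor of $\epsilon^{ram}(c)$ indexed by $\{\pm\alpha\}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
By Theorem \ref{BH} and Lemma \ref{compare}, the $\pi(\chi)$ are exactly the essentially tame supercuspidal representations.

Let $z\in T(F)^\sharp$. Roots of type I have $m_\alpha=0$ and $r_\alpha>0$. So Propositions \ref{lambda} and \ref{rho} show that $\Theta_{\pi(\chi)}(z)$ is the sum over the $W$-conjugates of $z$ of the function
$$(-1)^{n-1+n_I}\,\chi(z)\,\nu_0(z)\prod_{\alpha\in R_{un}}(-1)^{v(z)+m_\alpha+r_\alpha}\prod_{\alpha\in R}q_\alpha^{m_\alpha/2}.$$
If $e$ is even, then $v(z)$ is odd and $z-\bar z\in2zU_E^1$. Hence
$$\nu_0(z)=\nu_0(2za)\,\nu_0(2a)^{-1}=-\lambda_{E/E^+}(\psi_{E^+})\,\aleph_{E/E^+}((z-\bar z)a).$$
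For either parity of $e$, Lemma \ref{constant} now gives $\Theta_{\pi(\chi)}(z)=\mathcal F(\chi)(z)$.

Let $\pi'$ be an irreducible representation with the same character on $T(F)^\sharp$. In the Grothendieck group, $\pi'$ is an integral combination of standard modules with the same supercuspidal support as $\pi'$ \cite{Ze}. At most one of them is essentially square-integrable. The others are properly induced, so their characters vanish at regular elliptic elements. Since $\mathcal F(\chi)$ is not identically zero, we get $\Theta_{\pi'}=k\Theta_{\pi''}$ on $T(F)^{reg}$, where $k\in\Z$ and $\pi''$ is essentially square-integrable with the same support as $\pi'$.

Let $\pi''$ be the transfer of $\rho'$. Characters of $D^*$ are locally constant, and $T(F)^\sharp$ is dense in $E^\sharp$. So $k\tr\rho'=\tr\rho_{\chi\nu}$ on $E^\sharp$. By Theorem \ref{unique}, $\rho'\cong\rho_{\chi\nu\xi_0}$ with $\xi_0$ unramified and $k\,\xi_0(\varpi)=1$. In particular $\pi''$ is supercuspidal. Therefore $\pi'=\pi''$, $k=1$ and $\xi_0=1$, so that $\pi'\cong\pi(\chi)$.

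Theorem \ref{main3} follows in the same way from Proposition \ref{veryregular}, whose case $k=0$ shows that $\mathcal F(\chi)$ is nonzero at some very regular element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $p=2$ or that $n$ is odd. Then $A$ has odd order. By Theorem \ref{BH} and Lemma \ref{compare}, the parameter $\Ind_{W_E}^{W_F}\chi$ corresponds to the transfer of $\rho_{\chi\nu'}$, where $\nu'$ has level zero and $\nu'^4=1$. The central character of this representation is the determinant of the parameter, so $\nu'|_{F^*}=\delta_{E/F}$. Lemma \ref{delta} shows that $\nu|_{F^*}=\delta_{E/F}$ as well. So $\nu'/\nu$ is a character of $A$ of order dividing $4$, and it is trivial.

Now let $p$ be odd, and apply Theorem \ref{OT} to $\xi=\chi\mu^{-1}$. The definitions give $\mu^{-1}\epsilon_{f,ram}=\nu$. So by Lemma \ref{compare}, the representation $\rho^{Yu}_{\xi\epsilon^{ram}\epsilon_{f,ram}}$ is $\rho_{\chi\nu}$. Its transfer $\pi(\chi)$ therefore has parameter $\Ind_{W_E}^{W_F}\chi$.
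\end{proof}

\section{On whether the hypotheses can be removed}\label{sharp}

\begin{proposition}
For every $F$, there is a tame extension $E/F$ of degree $2(q+1)$ such that $E^*$ has no very regular elements.
\end{proposition}

\begin{proof}
Adjoin a $(q+1)$-st root $\varpi$ of $\varpi_F$ to the unramified quadratic extension of $F$. Then $c^{q+1}\in F$ for every $c\in C$, so $F[c]\ne E$.
\end{proof}

So the bound $q\ge2n$ in Theorem \ref{main3} has the right order of magnitude, and Theorem \ref{main1} cannot be stated on very regular elements alone. The next two examples show that its other hypotheses are also needed, even if the whole torus is used.

\begin{proposition}
If $p=2$, there is a supercuspidal representation of $GL(2,F)$ that is not determined among supercuspidal representations by its character on any one elliptic torus.
\end{proposition}

\begin{proof}
Take $\pi$ with primitive parameter. Such $\pi$ exist when $p=2$, and they are not isomorphic to any nontrivial twist of themselves \cite{BHbook}. For every separable quadratic $E/F$, the representations $\pi$ and $\pi\otimes(\aleph_{E/F}\circ\det)$ have the same character on $E^*$.
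\end{proof}

\begin{proposition}
Let $G$ be the group of norm one quaternions over $\mathbb Q_3$. There is a regular supercuspidal representation of $G$, attached to a tame elliptic torus $S$, that is not determined among supercuspidal representations by its character on $S(\mathbb Q_3)$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a prime element of the quaternion algebra that normalizes an unramified quadratic subfield and has $\Pi^2=3$. Let $G_+$ be the group of elements of $G$ congruent to $1$. Then $G=\mu_4G_+$, and $1+x\Pi+\cdots\mapsto x$ maps $G_+$ onto $\mathbb F_9$. A generator of $\mu_4$ acts on $\mathbb F_9$ by $-1$.

For $y\in\mathbb F_9^*$, let $\pi_y$ be induced from the character $x\mapsto\psi(\Tr(yx))$ of $\pm G_+$, taken trivial on $-1$. It is irreducible, and $\pi_y\cong\pi_{y'}$ only if $y'=\pm y$. The representation $\pi_1$ is attached to the norm one torus $S$ of $\mathbb Q_3[\Pi]$. The group $S(\mathbb Q_3)$ lies in $\pm G_+$, and its image in $\mathbb F_9$ is $\mathbb F_3$. So the restriction of $\pi_y$ to $S(\mathbb Q_3)$ depends only on $\Tr y$. If $i^2=-1$, then $\pi_1$ and $\pi_{1+i}$ are inequivalent and have the same restriction.
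\end{proof}

Here $p=3$ does not divide the order of the Weyl group.

\section{Appendix}

We evaluate the two constants used above.

\begin{lemma}\label{delta}
On $F^*$ we have $\delta_{E/F}=\prod_{\alpha=-\alpha}\aleph_{F_\alpha/F_{\pm\alpha}}$. Consequently $\nu|_{F^*}=\delta_{E/F}$, and $\Delta_\chi(xz)=\delta_{E/F}(x)\Delta_\chi(z)$ for $x\in F^*$.
\end{lemma}

\begin{proof}
The Galois group acts by $\delta_{E/F}$ on the product of the differences $X_\sigma-X_\tau$, taken over the unordered pairs of distinct embeddings of $E$. Group the factors into Galois orbits. An orbit coming from an asymmetric pair $\pm\alpha$ can be oriented invariantly, and contributes nothing. An orbit coming from a symmetric $\alpha$ contributes the composite of $\aleph_{F_\alpha/F_{\pm\alpha}}$ with the Verlagerung. By class field theory, this is the restriction of that character to $F^*$. For the consequences, note that $\aleph_{F_\alpha/F_{\pm\alpha}}=(-1)^v$ if $\alpha\in R_{un}$.
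\end{proof}

\begin{lemma}\label{constant}
The constant $\lambda_{E/F}(\psi)$ equals $(-1)^{n-1+n_I}$ if $e$ is odd, and $(-1)^{n_I}\lambda_{E/E^+}(\psi_{E^+})$ if $e$ is even.
\end{lemma}

\begin{proof}
Let $L/F$ be the maximal unramified subextension of $E/F$. The roots in $R_L$ correspond to the nonzero orbits of multiplication by $q_E$ on $\Z/e\Z$. Asymmetric orbits come in pairs of equal length, orbits of type I have even length, and the ramified symmetric root is a fixed point. So $(-1)^{n_I}$ is the sign of this permutation. By the Zolotarev--Lerch lemma, the sign is the Jacobi symbol $(\frac{q_E}e)$ for odd $e$. It is $1$ for $e\equiv2\pmod4$, and $(-1)^{(q_E-1)/2}$ for $4\mid e$.

We use the following standard properties of the Langlands constant, for additive characters normalized as ours are \cite{Moy,BH2,BHbook}:
$$\lambda_{E/F}=\lambda_{E/L}\lambda_{L/F}^{e},\qquad\lambda_{L/F}=(-1)^{f-1},\qquad\lambda_{K/L}^2=\delta_{K/L}(-1),$$
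and $\lambda_{E/L}=(\frac{q_E}e)$ if $e$ is odd. These settle the odd case. If $e$ is even, then
$$\lambda_{E/F}=\lambda_{E/E^+}\lambda_{E^+/L}^2=\lambda_{E/E^+}\,\delta_{E^+/L}(-1).$$
A generator of tame inertia permutes the $L$-embeddings of $E^+$ in one cycle of length $e/2$. So $\delta_{E^+/L}$ is ramified exactly when $4\mid e$, and $\delta_{E^+/L}(-1)=(-1)^{n_I}$.
\end{proof}

\end{document}
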